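\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\dtv{d_{T\!V}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{A mean-square approach to the Poisson approximation\\
bounds of Zacharovas and Hwang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the five Poisson approximation bounds that
form the main theorem of Zacharovas and Hwang. All five follow from
one inequality, obtained by differentiating a product and averaging
over a circle. The resulting bounds are smaller than the original
ones, and three of them have the best possible constant.
\end{abstract}

\section{Introduction}

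The number of successes in many independent trials, each unlikely to
succeed, is nearly Poisson, and the error can be measured in many
ways. Zacharovas and Hwang \cite[Theorem 3.4]{ZH10} treated five of
them together: the $\chi^2$, total variation and Wasserstein
distances, and non-uniform versions of the Kolmogorov distance and
the point metric. We give a simpler, self-contained proof of their
theorem, which also improves each of its five estimates.

Throughout, $S_n=X_1+\cdots+X_n$ is a sum of independent Bernoulli
variables with means $p_1,\dots,p_n$, and
\[
    \lambda:=\sum_k p_k,\qquad \lambda_2:=\sum_k p_k^2,\qquad
    \theta:=\frac{\lambda_2}{\lambda},\qquad
    Q_m:=e^{-\lambda}\frac{\lambda^m}{m!}.
\]
We assume $\lambda>0$ and $\theta<1$; in the remaining case
$\theta=1$ the bounds are infinite.

\subsection{A short account of earlier results}

\paragraph{The total variation distance.} The study of unequal
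$p_k$ was shaped by Le Cam \cite{LeCam60}. Barbour and Hall
\cite{BH84} obtained $\dtv\le(1-e^{-\lambda})\theta$ by the method
of Chen \cite{Chen75}. An analytic line of work, based on
Charlier's expansion, runs through Shorgin \cite{Shorgin77} to the
sharp constants of Roos \cite{Roos99,Roos01}. A detailed history can
be found in \cite{ZH10}.

\paragraph{The $\chi^2$-distance.} This stronger distance has a
shorter history. Borisov and Vorozhe\u{\i}kin \cite{BV08} proved
that $d_{\chi^2}\sim\theta^2/2$ when $\lambda^6\lambda_2\to0$.
Table~\ref{tb1} lists later upper bounds. Among these earlier works,
only \cite{ZH10} proves the theorem we are concerned with. One of
its ingredients was later given a shorter proof by Zacharovas
\cite{Z23}, and we use that proof below.

\begin{table}[!h]
\begin{center}\footnotesize
\begin{tabular}{|c|c|c|c|c|}\hline
Author(s) & Year & $d_{\chi^2}\le$ & Assumption & Approach\\
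\hline\hline
Zacharovas, Hwang \cite{ZH10} & 2010 &
$2c_1^2\theta^2/(1-\theta)^3$ & & Charlier-Parseval\\ \hline
Bobkov et al.\ \cite{BCG1,BCG2} & 2019 &
$7\cdot10^6\,\theta^2/(1-\theta)^3$ & $\lambda\ge1/2$ &
Local estimates\\ \hline
Zacharovas \cite{Z23} & 2023 &
$\theta^2/2+O(\theta^2p_*^2+\theta\lambda_3/\lambda)$ &
$p_*\le0.7$ & Chen-Stein\\ \hline
Theorem~\ref{thm-main} & 2026 &
$\theta^2/(2(1-\theta)^2)$ & & Mean square\\ \hline
\end{tabular}
\end{center}
\caption{\emph{Upper bounds for the $\chi^2$-distance, with
$c_1:=\sqrt e-1$, $p_*:=\max_k p_k$ and
$\lambda_3:=\sum_k p_k^3$.}}\label{tb1}
\end{table}

\subsection{Our approach}

The generating function of $S_n$ is
$\mathbb{E}z^{S_n}=e^{\lambda(z-1)}f(z-1)$, where
\begin{equation}\label{def-f}
    f(w):=\prod_{1\le k\le n} g(p_kw)=\sum_{j\ge0}a_jw^j,
    \qquad g(v):=(1+v)e^{-v}.
\end{equation}
The proof in \cite{ZH10} estimates $f-1$ at every point of the
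plane. We estimate $f'$ instead, and only in mean square.

Since $g'(v)=-ve^{-v}$, the product rule produces the small factors
$p_k^2w$ exactly, with no remainder to control. In each term, one
factor $g(p_kw)$ is replaced by $e^{-p_kw}$. This exponential does
not obey the pointwise bound satisfied by $g(p_kw)$, but it does
obey it on average over a circle. The outcome is the inequality
\[
    \sum_{j\ge2}j\,\frac{j!\,a_j^2}{\lambda^j}
    \le\left(\frac{\theta}{1-\theta}\right)^2,
\]
from which all five bounds can be read off.

\paragraph{Organization of the paper.} Section~\ref{sec:tools}
contains an identity and two consequences of the Cauchy-Schwarz
inequality. Section~\ref{sec:app} proves the inequality above and
the theorem. In Section~\ref{sec:cd} we compare the proof with
earlier ones and indicate the source of each step.

\section{The mean-square approach}\label{sec:tools}

\subsection{A Gaussian norm}

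For an entire function $h(w)=\sum_{j\ge0}\alpha_jw^j$, let $M(h,r)$
be its quadratic mean on the circle $|w|=r$. By Parseval's formula,
\begin{equation}\label{circle}
    M(h,r)^2:=\frac1{2\pi}\int_{-\pi}^{\pi}|h(re^{it})|^2\,dt
    =\sum_{j\ge0}|\alpha_j|^2r^{2j}.
\end{equation}
Write $d^2w$ for area measure. Polar coordinates with
$x=\lambda|w|^2$, followed by termwise integration of a nonnegative
series, give
\begin{equation}\label{norm}
    \|h\|^2:=\frac\lambda\pi\int_{\mathbb{C}}|h(w)|^2
    e^{-\lambda|w|^2}\,d^2w
    =\int_0^\infty M\bigl(h,\sqrt{x/\lambda}\bigr)^2e^{-x}\,dx
    =\sum_{j\ge0}|\alpha_j|^2\frac{j!}{\lambda^j}.
\end{equation}

\subsection{From the norm to the coefficients}

Put $Z(m):=\min\bigl\{\sum_{j\le m}Q_j,\ \sum_{j>m}Q_j\bigr\}$.

\begin{prop}\label{prop}
Let $h$ be entire and let
$B(z)=\sum_{m\ge0}B_mz^m:=e^{\lambda(z-1)}h(z-1)$. Then
\begin{align}
    \sum_{m\ge0}\frac{|B_m|^2}{Q_m}&=\|h\|^2,\label{l2}\\
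    \sum_{m\ge0}|B_m|&\le\|h\|.\label{l1}
\end{align}
If moreover $h(0)=0$, then for every $m\ge0$
\begin{equation}\label{tail}
    |B_0+\cdots+B_m|\le\|h\|\sqrt{Z(m)}.
\end{equation}
\end{prop}

\begin{proof}
By (\ref{norm}), the left side of (\ref{l2}) is $e^\lambda\|B\|^2$.
In the integral defining $\|B\|^2$, translate the variable to
$z=1+w$. Since
\[
    e^{\lambda}\,|e^{\lambda w}|^2\,e^{-\lambda|1+w|^2}
    =e^{-\lambda|w|^2},
\]
we get $e^\lambda\|B\|^2=\|h\|^2$, which is (\ref{l2}).

By the Cauchy-Schwarz inequality,
$\sum_{j\in E}|B_j|\le\|h\|\bigl(\sum_{j\in E}Q_j\bigr)^{1/2}$ for
every set $E$ of indices, and (\ref{l1}) follows. If $h(0)=0$, then
$B(1)=0$, so $\sum_{j\le m}B_j=-\sum_{j>m}B_j$. The two choices
$E=\{j\le m\}$ and $E=\{j>m\}$ then give (\ref{tail}).
\end{proof}

\section{Application to distances for Poisson approximation}
\label{sec:app}

From now on $f$ and $a_j$ are as in (\ref{def-f}), and
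$\delta:=\theta/(1-\theta)$.

\subsection{The lemma}

\begin{lmm}\label{lmm}
We have $a_0=1$, $a_1=0$ and
\begin{equation}\label{key}
    \sum_{j\ge2}j\,\frac{j!\,a_j^2}{\lambda^j}\le\delta^2.
\end{equation}
\end{lmm}

\begin{proof}
Clearly $f(0)=1$. The product rule gives
\begin{equation}\label{der}
    f'(w)=-w\sum_k p_k^2\,e^{-p_kw}\prod_{\ell\ne k}g(p_\ell w),
\end{equation}
so $a_1=0$. From $1+x\le e^x$ and from (\ref{circle}), respectively,
\[
    |g(v)|^2=(1+2\Re v+|v|^2)e^{-2\Re v}\le e^{|v|^2},\qquad
    M(e^{-pw},r)^2=\sum_{j\ge0}\frac{(pr)^{2j}}{j!^2}\le e^{p^2r^2}.
\]
Thus the $k$th term of the sum in (\ref{der}) has quadratic mean at
most $p_k^2e^{\lambda_2r^2/2}$ on $|w|=r$. By the triangle
inequality,
\begin{equation}\label{mean}
    M(f',r)\le\lambda_2\,r\,e^{\lambda_2r^2/2}.
\end{equation}
Now apply (\ref{norm}) to $f'$:
\[
    \sum_{j\ge2}j\,\frac{j!\,a_j^2}{\lambda^j}
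    =\frac{\|f'\|^2}{\lambda}
    \le\theta^2\int_0^\infty xe^{-(1-\theta)x}\,dx=\delta^2.\qedhere
\]
\end{proof}

\subsection{The results}

In each line below, the last expression is the bound of
\cite[Theorem 3.4]{ZH10}, with $c_1=\sqrt e-1$.

\begin{thm}\label{thm-main}
Let $A_m:=\mathbb{P}(S_n=m)-Q_m$. The $\chi^2$, total variation and
Wasserstein distances satisfy
\begin{alignat}{2}
    d_{\chi^2}:=\sum_{m\ge0}\frac{A_m^2}{Q_m}
    &\le\frac{\delta^2}{2}
    &&\le\frac{2c_1^2\theta^2}{(1-\theta)^3},\tag{i}\\
    \dtv:=\frac12\sum_{m\ge0}|A_m|
    &\le\frac{\delta}{2\sqrt2}
    &&\le\frac{c_1\theta}{\sqrt2\,(1-\theta)^{3/2}},\tag{ii}\\
    d_W:=\sum_{m\ge0}|A_0+\cdots+A_m|
    &\le\frac{\delta\sqrt\lambda}{2}
    &&\le\frac{c_1\lambda_2}{\sqrt\lambda\,(1-\theta)},\tag{iii}
\end{alignat}
and for every $m\ge0$ we have the non-uniform bounds
\begin{alignat}{2}
    |A_0+\cdots+A_m|
    &\le\delta\sqrt{\frac{Z(m)}{2}}
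    &&\le\frac{\sqrt2\,c_1\theta}{(1-\theta)^{3/2}}\sqrt{Z(m)},
    \tag{iv}\\
    |A_m|
    &\le\delta\sqrt{\frac{3Z(m)}{2\lambda}}
    &&\le\frac{\sqrt6\,c_1\theta}{(1-\theta)^2\sqrt\lambda}
    \sqrt{Z(m)}.\tag{v}
\end{alignat}
\end{thm}

\begin{proof}
The second inequality in each line holds because $c_1>1/2$ and
$0<1-\theta\le1$.

For $s=-1,0,1$, the function $h_s(w):=(-w)^s(f(w)-1)$ is entire, and
$h_0(0)=h_1(0)=0$. Since
\[
    e^{\lambda(z-1)}h_s(z-1)=(1-z)^s\sum_{m\ge0}A_mz^m,
\]
the corresponding coefficients $B_m$ are $A_0+\cdots+A_m$, $A_m$
and $A_m-A_{m-1}$, respectively, where $A_{-1}:=0$. By (\ref{norm}),
\[
    \|h_s\|^2=\sum_{j\ge2}a_j^2\frac{(j+s)!}{\lambda^{j+s}}.
\]
The ratio $(j+s)!/(j\cdot j!)$ equals $1/j^2$, $1/j$ and $1+1/j$ in
the three cases, so it is largest at $j=2$. Hence (\ref{key}) gives
\[
    \|h_{-1}\|^2\le\frac{\lambda\delta^2}{4},\qquad
    \|h_0\|^2\le\frac{\delta^2}{2},\qquad
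    \|h_1\|^2\le\frac{3\delta^2}{2\lambda}.
\]
Now (i), (ii) and (iv) are (\ref{l2}), (\ref{l1}) and (\ref{tail})
for $h_0$; (iii) is (\ref{l1}) for $h_{-1}$; and (v) is
(\ref{tail}) for $h_1$.
\end{proof}

The proof of the theorem is complete. One more integration of
(\ref{mean}) gives a finer form of (i).

\begin{cor}\label{cor}
We have
\[
    \frac{\theta^2}{2}\le d_{\chi^2}
    \le\frac{\theta}{1-\theta}+\log(1-\theta)
    =\frac{\theta^2}{2}+\frac{2\theta^3}{3}+\frac{3\theta^4}{4}+\cdots.
\]
\end{cor}

\begin{proof}
By (\ref{l2}) and (\ref{norm}),
$d_{\chi^2}=\sum_{j\ge2}j!\,a_j^2/\lambda^j$. The first term is
$\theta^2/2$, since $a_2=-\lambda_2/2$ by (\ref{der}). For the upper
bound, let $0<u<1$. Square (\ref{mean}), put $r^2=ux/\lambda_2$, and
integrate against $e^{-x}dx$ over $x>0$. After division by
$\lambda_2$, this gives
\[
    \sum_{j\ge2}\frac{j!\,a_j^2}{\lambda_2^j}\,ju^{j-1}
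    \le\frac{u}{(1-u)^2}.
\]
It remains to integrate over $0<u<\theta$.
\end{proof}

\begin{rem}
The constants in the first inequalities of (i), (iv) and (v) cannot
be lowered. For (i) this follows from Corollary~\ref{cor}. For the
other two, take $n=1$ and let $p_1=p\to0$, so that
$\lambda=\theta=p$, $Z(1)\sim p^2/2$ and $Z(2)\sim p^3/6$. Both
sides of (iv) at $m=1$, and both sides of (v) at $m=2$, are then
asymptotic to $p^2/2$.
\end{rem}

\section{Comparison with earlier work}\label{sec:cd}

\subsection{The proofs}

\paragraph{What is borrowed.} The identity (\ref{l2}) is the
Charlier-Parseval identity of \cite{ZH10}, where its series form is
traced back to Pollaczek-Geiringer. The proof by translation is due
to Zacharovas \cite[Appendix]{Z23}, and the norm (\ref{norm}) is
that of Bargmann \cite{Bargmann61}. The use of the Cauchy-Schwarz
inequality and of the multipliers $(1-z)^{\pm1}$ comes from
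\cite[Proposition 2.4]{ZH10}.

The bound for $|g|$ is classical; it underlies \cite{Shorgin77} and
is the first part of \cite[Lemma 3.1]{ZH10}. The bound for
$M(e^{-pw},r)$ is the Bessel function inequality
$I_0(2x)\le e^{x^2}$; compare Roos \cite{Roos99}, where such
averages enter estimates of Charlier coefficients. Formula
(\ref{der}) is the generating function form of the usual Chen-Stein
identity for independent trials. Our contribution is to estimate
(\ref{der}) directly in mean square, and to deduce all five bounds
from the resulting inequality (\ref{key}).

\paragraph{What is no longer needed.} The original proof develops
the Charlier polynomials and their orthogonality, and justifies the
expansion under a growth condition. The shortest earlier proof we
can assemble replaces that part by the appendix of \cite{Z23}. It
still has to
\begin{itemize}
\item represent $g-1$ by an integral Taylor remainder and estimate
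that remainder, which is the origin of $c_1$
\cite[Lemma 3.1]{ZH10};
\item pass from one factor to $n$ factors by a telescoping
decomposition of $f-1$ \cite[Lemma 3.3]{ZH10};
\item insert the result into three differently weighted integrals.
\end{itemize}
Here the first two steps are replaced by the product rule and a
circle average, and a single integral serves all five bounds.

The Chen-Stein argument of \cite{Z23} treats only $d_{\chi^2}$. It
also starts from (\ref{der}), written in terms of Charlier
polynomials. The sums $S_n-X_k$ that appear are then compared with
Poisson laws of their own means, and the resulting inequality is
iterated over smaller and smaller sums. That iteration requires
$p_*^2e^{p_*}<1$. The circle average deals with $S_n-X_k$ in one
step and for all values of the $p_k$.

\subsection{The $\chi^2$-distance}

Corollary~\ref{cor} shows that $d_{\chi^2}\sim\theta^2/2$ whenever
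$\theta\to0$, with an explicit error. For $n=1$ one has
\[
    d_{\chi^2}=e^\theta(1-\theta+\theta^2)-1
    =\frac{\theta^2}{2}+\frac{2\theta^3}{3}+O(\theta^4),
\]
so the first two coefficients of its upper bound are exact. As
$\theta\to1$ our bound does not have the right order. Bobkov,
Chistyakov and G\"otze \cite{BCG2} showed, by a much longer
argument, that $d_{\chi^2}$ lies between constant multiples of
$\theta^2(\max\{1,\lambda\}/\max\{1,\lambda-\lambda_2\})^{1/2}$.

\subsection{The other distances}

The bounds (ii) and (iii) improve those of \cite{ZH10}, but they are
not the best known in every range. For small $\theta$, Roos
\cite{Roos01} has the leading constants $3/(4e)$ and $1/\sqrt{2e}$
in place of our $1/(2\sqrt2)$ and $1/2$. For $\theta$ near $1$, the
Barbour-Hall inequality is better than (ii). The second-order and
signed-measure estimates in Sections 4 and 5 of \cite{ZH10} are
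separate results and are not considered here.

\begin{thebibliography}{99}

\bibitem{BH84} A. D. Barbour and P. Hall, On the rate of Poisson
convergence, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{95}
(1984), 473--480.

\bibitem{Bargmann61} V. Bargmann, On a Hilbert space of analytic
functions and an associated integral transform, Part I,
\emph{Comm. Pure Appl. Math.} \textbf{14} (1961), 187--214.

\bibitem{BCG1} S. G. Bobkov, G. P. Chistyakov and F. G\"otze,
Non-uniform bounds in the Poisson approximation with applications to
informational distances.~I, \emph{IEEE Trans. Inform. Theory}
\textbf{65} (2019), 5283--5293; arXiv:1906.09152.

\bibitem{BCG2} S. G. Bobkov, G. P. Chistyakov and F. G\"otze,
Non-uniform bounds in the Poisson approximation with applications to
informational distances.~II, \emph{Lith. Math. J.} \textbf{59}
(2019), 469--497; arXiv:1906.09156.

\bibitem{BV08} I. S. Borisov and I. S. Vorozhe\u{\i}kin, Accuracy of
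approximation in the Poisson theorem in terms of the
$\chi^2$-distance, \emph{Siberian Math. J.} \textbf{49} (2008),
5--17.

\bibitem{Chen75} L. H. Y. Chen, Poisson approximation for dependent
trials, \emph{Ann. Probab.} \textbf{3} (1975), 534--545.

\bibitem{LeCam60} L. Le Cam, An approximation theorem for the
Poisson binomial distribution, \emph{Pacific J. Math.} \textbf{10}
(1960), 1181--1197.

\bibitem{Roos99} B. Roos, Asymptotics and sharp bounds in the
Poisson approximation to the Poisson-binomial distribution,
\emph{Bernoulli} \textbf{5} (1999), 1021--1034.

\bibitem{Roos01} B. Roos, Sharp constants in the Poisson
approximation, \emph{Statist. Probab. Lett.} \textbf{52} (2001),
155--168.

\bibitem{Shorgin77} S. Ya. Shorgin, Approximation of a generalized
binomial distribution, \emph{Theory Probab. Appl.} \textbf{22}
(1977), 846--850.

\bibitem{Z23} V. Zacharovas, Poisson approximation in $\chi^2$
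distance by the Stein-Chen approach, \emph{Bernoulli} \textbf{29}
(2023), 1600--1614. Statements are quoted from arXiv:2109.04982.

\bibitem{ZH10} V. Zacharovas and H.-K. Hwang, A Charlier-Parseval
approach to Poisson approximation and its applications,
\emph{Lith. Math. J.} \textbf{50} (2010), 88--118. Numbering follows
arXiv:0810.4756.

\end{thebibliography}

\end{document}
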